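\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Beating the pigeonhole bound in Heilbronn's problem for convex hulls of any number of points in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among any $n$ points of the unit cube there are $k$ whose convex hull has volume $O(k/n)$, by the pigeonhole principle. We study whether this bound can be improved to $o(1/n)$ for fixed $k$, as Roth did for triangles in the square. We prove that in dimension three, and hence in every higher dimension, it can be improved for every $k$, with a saving larger than any power of $\log n$. It follows that every subset of $\R^3$ of positive upper density has arbitrarily many points in a convex set of volume one, a property established by Solan, Solomon and Weiss (2017) for Danzer sets. The proof builds a cluster one point at a time. It combines an averaging argument over the pencil of planes through a line with the choice of an almost extremal subconfiguration.
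\end{abstract}

\smallskip
\noindent
Mathematics Subject Classification 52C10, 52C35, 11K38.

\tableofcontents

\section{Introduction}

Heilbronn's triangle problem asks how to place $n$ points in the unit square so that the smallest triangle they span is as large as possible. Cutting the square into strips shows that some triangle has area $O(1/n)$. Roth \cite{Roth51} was the first to replace this bound by $o(1/n)$, and Schmidt \cite{Sch} saved a power of $\log n$. Powers of $n$ were then saved by Roth \cite{Roth72}, by Koml\'os, Pintz and Szemer\'edi \cite{KPS}, and by Cohen, Pohoata and Zakharov \cite{CPZ}, who reached $n^{-7/6+o(1)}$. For simplices in the $d$-dimensional cube, upper bounds are due to Brass \cite{Bra} and Zakharov \cite{Zak}.

The same question can be asked about the convex hull of any fixed number $k$ of points, a version that goes back to \cite{Sch}. The pigeonhole principle still gives $O(1/n)$, and there are constructions giving lower bounds, see \cite{Sch,BHL,Lef}. The upper bounds quoted above, however, are specific to simplices. The volume of a simplex is one determinant, which is small as soon as a single point is close to the hyperplane through the others. When $k\ge d+2$, several points have to be unusually close to the same hyperplane. We know of no published bound of order $o(1/n)$ in this range, for any $d\ge2$.

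In this paper we prove such a bound for every $k$ and every $d\ge3$. The essential case is $d=3$, since the others follow from it by projection. More precisely, we show that any $n$ points of $[0,1]^3$, with $n$ large, include $k$ whose convex hull has volume at most
\[
\frac1n\exp\Big(-c\,(\log\log n)^{k/(k-1)}\Big).
\]
The planar case with $k\ge4$ is not covered by our argument and remains open.

The closest earlier work is that of Solan, Solomon and Weiss \cite{SSW}. Answering a question of Gowers \cite{Gow}, they showed that a set which meets every convex set of volume one has arbitrarily many points in some convex set of volume one. We borrow from them the idea of enlarging a cluster one point at a time, changing coordinates by a volume-preserving affine map after each step. In their setting the hypothesis guarantees that a new point is available in all coordinates. For an arbitrary set, the cluster may instead end up in the middle of a large empty region, and the whole difficulty is to prevent this.

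We do so by means of a degree of freedom that is present in space and absent in the plane. A thin slab that is required to contain two given points can still be rotated about the line joining them. These rotations sweep out the whole space, so one of them captures its share of the other points. To make this share usable, we first pass to a subconfiguration whose density cannot be much increased. This is in the spirit of Roth's density increment \cite{Roth51} and of the passage to a well-chosen rectangle in \cite{CPZ}.

The method has two further consequences. It allows $k$ to grow slowly with $n$, and for infinite sets of positive lower density it allows one to prescribe the centre of the small convex set. The latter statement is false in the plane.

\subsection{Notation}

We write $|A|$ for the Lebesgue measure of $A\subset\R^d$, $\#A$ for its cardinality and $\conv A$ for its convex hull. A \emph{box} is the image of $[-1,1]^3$ under an invertible affine map, that is, a closed parallelepiped in $\R^3$. It is \emph{centred} if the map is linear. A centred box $B$ is the unit ball of a norm, denoted by $\|\cdot\|_B$. A \emph{unit box} is a centred box of volume one; it may be arbitrarily long and thin.

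\emph{Conventions.} Logarithms without a subscript are natural. The letter $c$ denotes a positive absolute constant, not always the same.

\section{Motivations and main results}

\subsection{Convex hulls of $k$ points}

For integers $n\ge k\ge d+1$ we set
\[
\Delta_{k,d}(n)=\sup_{\substack{Y\subset[0,1]^d\\ \#Y=n}}\ \min_{\substack{F\subset Y\\ \#F=k}}|\conv F|.
\]
For fixed $k$ and $d$ it is known that
\begin{equation}\label{known}
c_{k,d}\,n^{-(k-1)/(k-d)}\le\Delta_{k,d}(n)\le\frac{2k}{n},
\end{equation}
with $c_{k,d}>0$. The lower bound can be found in \cite{Lef}, and the upper bound is the pigeonhole principle. Note that the exponent on the left tends to $-1$ as $k\to\infty$.

\begin{remark}\label{projection}
For $d\ge3$ one has $\Delta_{k,d}(n)\le\Delta_{k,3}(n)$. Indeed, if $\pi$ is the projection onto the first three coordinates, then $\conv F\subset\conv\pi(F)\times[0,1]^{d-3}$. Moreover, the volume of a convex hull depends continuously on the points, so in the definition of $\Delta_{k,d}(n)$ we may assume that $\pi$ is injective on $Y$.
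\end{remark}

\subsection{Sets of positive density}

The problem has a counterpart for infinite sets. The \emph{upper} and \emph{lower density} of a locally finite set $Y\subset\R^d$ are the upper and lower limits of
\[
\frac{\#(Y\cap[-R,R]^d)}{(2R)^d}\qquad\text{as }R\to\infty.
\]
A \emph{Danzer set} is a set that meets every convex set of volume one. The following result is quoted for comparison and is not used in the proofs.

\begin{theorem}[\cite{SSW}]\label{SSWthm}
Let $d\ge2$ and let $Y\subset\R^d$ be a Danzer set. For every $k$ there is a convex set of volume one containing at least $k$ points of $Y$.
\end{theorem}

A Danzer set has positive lower density, but the converse is far from true. For instance, no lattice in dimension $d\ge2$ is a Danzer set.

\subsection{Statement of the main results}

Our main result says that the upper bound in \eqref{known} is never of the right order when $d\ge3$.

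\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $d\ge3$, $k\ge d+1$ and $n\ge n_0(k)$,
\[
\Delta_{k,d}(n)\le\frac1n\exp\Big(-c\,(\log\log n)^{k/(k-1)}\Big).
\]
In particular, $\Delta_{k,d}(n)=O_{k,A}\big(n^{-1}(\log n)^{-A}\big)$ for every $A>0$.
\end{theorem}

As a consequence, for $d\ge3$ the Danzer hypothesis in Theorem \ref{SSWthm} can be replaced by positive upper density.

\begin{corollary}\label{density}
Let $d\ge3$ and let $Y\subset\R^d$ have positive upper density. For every $k$ and every $\varepsilon>0$ there is a convex set of volume at most $\varepsilon$ containing $k$ points of $Y$.
\end{corollary}

Our estimates are explicit in $k$, and they give the following bound at the critical volume.

\begin{theorem}\label{uniform}
Let $d\ge3$ and $n\ge3$. For any $n$ points in $[0,1]^d$ there is a convex set of volume at most $1/n$ containing at least $c\sqrt{\log\log n}$ of them.
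\end{theorem}

Finally, if the lower density is positive, the centre of the convex set can be chosen in advance.

\begin{theorem}\label{centred}
Let $Y\subset\R^3$ have positive lower density. For every $x\in\R^3$, every $k$ and every $\varepsilon>0$, there is a box with centre $x$ and volume $\varepsilon$ containing at least $k$ points of $Y$.
\end{theorem}

\begin{remark}\label{plane}
The planar analogue of Theorem \ref{centred} is false. The primitive vectors of $\Z^2$ have density $6/\pi^2$. A parallelogram with centre $0$ that contains three of them contains two linearly independent ones, so its area is at least $2$.
\end{remark}

We do not expect the bound in Theorem \ref{main} to be sharp. Our method saves a power of $n$ for configurations with no much denser large part (Proposition \ref{extremal}), but it does not do so in general.

\section{Proofs of the main results}

We first describe the induction and state two propositions. We then deduce from them all the results stated above.

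\subsection{On the proofs}

Let $Y\subset\R^3$ be locally finite. For a unit box $B$ and an integer $i\ge0$, the density of $Y$ in the dilate $2^iB$ is
\[
g_B(i)=8^{-i}\,\#(Y\cap2^iB).
\]
The induction keeps track of a very small cluster around the origin, together with a supply of further points on many larger scales.

\begin{definition}\label{defP}
Let $j\ge0$ and $\ell\ge1$ be integers and let $0<a\le1$. We say that $Y$ has property $\PP(j,\ell,a)$ if there is a unit box $B$ such that
\begin{itemize}
\item[\textbf{(H1)}] $2^{-5\ell}B$ contains at least $j$ points of $Y$;
\item[\textbf{(H2)}] $\displaystyle\sum_{i=\ell+1}^{2\ell}g_B(i)\ge a\ell$.
\end{itemize}
\end{definition}

To enlarge the cluster, we take a point $u$ on one of the inner scales in \textbf{(H2)} and replace $B$ by a much flatter box aligned with $u$. For a suitable flat box, \textbf{(H2)} survives on a shorter range of outer scales. This requires the sum in \textbf{(H2)} to be spread over many scales, which is guaranteed by an upper bound on its terms.

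\begin{proposition}\label{step}
Assume that $Y$ has property $\PP(j,\ell,a)$. Let $D\ge1$ be such that $g_B(i)\le D$ for every unit box $B$ and every $i$ with $\ell<i\le2\ell$. Let $\ell'\ge1$ be an integer, and assume that
\begin{equation}\label{conditions}
a\,8^{\ell}\ge j+2\qquad\text{and}\qquad 28D\ell'\le a\ell.
\end{equation}
Then $Y$ has property $\PP(j+1,\ell',a/16)$.
\end{proposition}

For a finite set, we obtain a good value of $D$ by working in a box that almost maximizes a weighted density.

\begin{definition}\label{defExt}
Fix $k\ge4$, $\beta>0$ and a finite set $Y\subset\R^3$. For a box $Q$ containing at least $k$ points of $Y$, set
\[
\Phi(Q)=\frac{\#(Y\cap Q)}{|Q|}\,\big(\log_8\#(Y\cap Q)\big)^{\beta}.
\]
Such a box is \emph{extremal} if $\Phi(R)\le2\Phi(Q)$ for every box $R$ containing at least $k$ points of $Y$.
\end{definition}

The number of scales lost in the induction is measured by the increasing sequence $s_j=s_j(\beta)$ given by
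\begin{equation}\label{sj}
s_1=2,\qquad s_{j+1}=2^{4j+9}s_j^{1+\beta}.
\end{equation}
We check in Appendix \ref{app} that
\begin{equation}\label{sbounds}
\log_2s_k\le18(1+\beta)^{k-1}\quad\text{if }\beta\ge1,\qquad
\log_2s_k\le12k^2\quad\text{if }\beta=1/k.
\end{equation}
An extremal box with many points gives a power saving over the pigeonhole principle.

\begin{proposition}\label{extremal}
Let $Q$ be an extremal box and let $N=\#(Y\cap Q)$. If $\log_8N\ge s_k$, then there is a box of volume at most $|Q|\,N^{-1-5/s_k}$ containing at least $k$ points of $Y$.
\end{proposition}

Propositions \ref{step} and \ref{extremal} are proved in Sections \ref{sect:step} and \ref{sect:extremal} respectively. The three elementary lemmas on boxes that we need are collected in Section \ref{sect:boxes}.

\subsection{Proofs of Theorems \ref{main} and \ref{uniform} and of Corollary \ref{density}}

Both theorems come from a single inequality, with different choices of $\beta$.

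\begin{proposition}\label{master}
For all $n\ge k\ge4$ and all $\beta>0$,
\begin{equation}\label{masterineq}
n\,\Delta_{k,3}(n)\le4k\left(\frac{(1+\beta)\,s_k}{\log_8n}\right)^{\beta}.
\end{equation}
\end{proposition}

\begin{proof}[Proof, assuming Proposition \ref{extremal}]
Let $Y\subset[0,1]^3$ have $n$ points, and let $v$ be the infimum of the volumes of the boxes containing at least $k$ of them. Some $k$ points of $Y$ have a convex hull of volume at most $v$, so it is enough to bound $nv$. We may assume that $v>0$.

By Lemma \ref{pigeonhole}, every box $R$ with at least $k$ points satisfies $\#(Y\cap R)/|R|\le2k/v$. Hence $\Phi$ is bounded, and an extremal box $Q$ exists. Set $N=\#(Y\cap Q)$ and $\lambda=\log_8N$. Comparing $Q$ with the cube $[0,1]^3$ gives
\begin{equation}\label{compare}
n(\log_8n)^\beta\le2\,\frac{N}{|Q|}\,\lambda^\beta.
\end{equation}

\textbf{Case 1: $\lambda<s_k$.} By Lemma \ref{pigeonhole} again,
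\[
v\,\frac N{|Q|}\,\lambda^\beta\le2k\,s_k^\beta.
\]

\textbf{Case 2: $\lambda\ge s_k$.} Put $z=\lambda/s_k$. By Proposition \ref{extremal},
\[
v\,\frac N{|Q|}\,\lambda^\beta\le8^{-5z}z^\beta s_k^\beta\le(1+\beta)^\beta s_k^\beta,
\]
where we used $8^{-5z}z^\beta\le e^{-z}z^\beta\le(\beta/e)^\beta$.

In both cases, multiplying \eqref{compare} by $v$ yields \eqref{masterineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{projection} we may take $d=3$. Define $\beta$ by
\[
38(1+\beta)^{k-1}=\log_2\log_8n.
\]
For $n\ge n_0(k)$ we have $\beta\ge1$, and \eqref{sbounds} gives
\[
(1+\beta)s_k\le2^{19(1+\beta)^{k-1}}=(\log_8n)^{1/2}.
\]
Therefore $n\Delta_{k,3}(n)\le4k(\log_8n)^{-\beta/2}$ by Proposition \ref{master}. Since
\[
\beta\ge\frac{1+\beta}{2}\ge c\,(\log\log n)^{1/(k-1)},
\]
the theorem follows, after increasing $n_0(k)$ to absorb the factor $4k$.
\end{proof}

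\begin{proof}[Proof of Corollary \ref{density}]
We may assume that $k\ge d+1$. There are $\rho>0$ and arbitrarily large $R$ such that $[-R,R]^d$ contains $n\ge\rho(2R)^d$ points of $Y$. Some $k$ of them have a convex hull of volume at most
\[
(2R)^d\Delta_{k,d}(n)\le\rho^{-1}n\Delta_{k,d}(n),
\]
which tends to zero by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $k$ be the largest integer with $13k^2\le\log_2\log_8n$. By taking $c$ small, we may assume that $n$ is so large that $k\ge4$. Choose $\beta=1/k$. Then \eqref{masterineq} and \eqref{sbounds} give
\[
n\Delta_{k,3}(n)\le4k\,(1+1/k)^{1/k}\,2^{-k},
\]
which is at most $1$ once $n$ is large. This proves the theorem for $d=3$. For $d>3$, project the points to $[0,1]^3$ and multiply the resulting convex set by $[0,1]^{d-3}$. Coinciding projections cause no difficulty, because by continuity the bound $\Delta_{k,3}(n)$ also applies to points counted with multiplicity.
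\end{proof}

\subsection{Proof of Theorem \ref{centred}}

Translations and dilations preserve positivity of the lower density, so we may assume that $x=0$ and $\varepsilon=1$. Suppose that every unit box contains fewer than $k$ points of $Y$.

Let $B$ be any unit box and let $i\ge0$. By Lemma \ref{pencil}, applied with $h=8^i$ and any $u\ne0$, the box $2^iB$ is covered by $8^{i+1}$ unit boxes. Thus $g_B(i)\le8k$.

Now take $B=[-\frac12,\frac12]^3$. The density hypothesis provides $a\in(0,1]$ such that $g_B(i)\ge a$ for all large $i$. Hence $\PP(0,\ell_0,a)$ holds for every large $\ell_0$. Define
\[
\ell_{j+1}=\left\lfloor\frac{16^{-j}a\,\ell_j}{224k}\right\rfloor,\qquad 0\le j<k.
\]
All of $\ell_0,\dots,\ell_k$ tend to infinity with $\ell_0$. So, if $\ell_0$ is large enough, Proposition \ref{step} applies $k$ times with $D=8k$ and gives $\PP(k,\ell_k,16^{-k}a)$. By \textbf{(H1)}, some unit box contains $k$ points of $Y$, a contradiction. \qed

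\section{Background on boxes}\label{sect:boxes}

\subsection{Subdivisions}

We begin with two forms of the pigeonhole principle. In both, $Y\subset\R^3$ is finite.

\begin{lemma}\label{pigeonhole}
If a box $R$ contains $M\ge k$ points of $Y$, then some box of volume at most $2k|R|/M$ contains at least $k$ points of $Y$.
\end{lemma}

\begin{proof}
Cut $R$ into $\lfloor M/k\rfloor\ge M/(2k)$ boxes of equal volume by planes parallel to a face. One of them contains at least $k$ points.
\end{proof}

\begin{lemma}\label{centre}
Let $Q$ be a box with $\#(Y\cap Q)=|Q|=N\ge1$, and let $L=\lfloor\log_8N\rfloor$. There are a point $p\in Y$ and a unit box $B$ such that
\[
\#\big(Y\cap(p+2^iB)\big)\ge\frac{8^i}{64}\qquad\text{for } 2\le i\le L+2.
\]
\end{lemma}

\begin{proof}
Put $Q_0=Q$. Given $Q_m$, split it into eight translates of $\frac12Q_m$, and let $Q_{m+1}$ be one with the most points of $Y$. Then $\#(Y\cap Q_m)\ge N8^{-m}\ge8^{L-m}$. In particular we can choose $p\in Y\cap Q_L$.

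Let $B$ be the unit box homothetic to $Q$. The box $Q_m$ is a translate of $r_mB$, where $r_m=N^{1/3}2^{-m}<2^{L+1-m}$. For $0\le m\le L$ it contains $p$, so
\[
Q_m\subset p+2r_mB\subset p+2^{L+2-m}B.
\]
Taking $m=L+2-i$ proves the lemma.
\end{proof}

\subsection{Pencils of flat boxes}

The next lemma covers a centred box by flat boxes, all aligned with a prescribed vector $u$, whose total volume is only eight times the original one. It is the only step of the proof with no planar analogue.

\begin{lemma}\label{pencil}
Let $B$ be a centred box, let $u\in\R^3\setminus\{0\}$ and let $h\ge1$ be an integer. There are centred boxes $B_1,\dots,B_{8h}$, each of volume $|B|/h$, with the following properties.
\begin{itemize}
\item[(i)] For every $x\in\R^3$ there is $m$ such that $\|x\|_{B_m}\le\|x\|_B$. In particular, $rB\subset\bigcup_m rB_m$ for every $r>0$.
\item[(ii)] $\|u\|_{B_m}=\|u\|_B$ for every $m$.
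\item[(iii)] $\|x\|_{B_m}\le8h\|x\|_B$ for every $x\in\R^3$ and every $m$.
\end{itemize}
\end{lemma}

\begin{proof}
The statement is invariant under invertible linear maps. We may therefore assume that $B=[-1,1]^3$ and, after permuting the coordinates, that $|u_3|=\|u\|_B$. Consider the linear forms
\[
y_1=x_1-\frac{u_1}{u_3}\,x_3,\qquad y_2=x_2-\frac{u_2}{u_3}\,x_3.
\]
They vanish at $u$ and satisfy $|y_1|,|y_2|\le2\|x\|_B$. Divide $[-1,1]$ into $4h$ intervals of equal length, and let $T$ be the set of their midpoints. For each $\tau\in T$ consider the two norms
\[
\max\Big\{|x_3|,\ \tfrac12|y_1|,\ 2h|y_2-\tau y_1|\Big\},\qquad
\max\Big\{|x_3|,\ \tfrac12|y_2|,\ 2h|y_1-\tau y_2|\Big\}.
\]
We take their $8h$ unit balls as the boxes $B_m$. The map $x\mapsto(x_3,y_1,y_2-\tau y_1)$ has determinant $\pm1$, and so does the map with $y_1$ and $y_2$ exchanged. Hence
\[
|B_m|=2\cdot4\cdot\frac1h=\frac{|B|}{h}.
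\]

Property (ii) holds because $y_1$ and $y_2$ vanish at $u$. Property (iii) holds because $|y_2-\tau y_1|$ and $|y_1-\tau y_2|$ are at most $4\|x\|_B$. For (i), assume by symmetry that $|y_2|\le|y_1|$ at the point $x$. Every number in $[-1,1]$ is within $1/(4h)$ of $T$, so there is $\tau\in T$ with
\[
|y_2-\tau y_1|\le\frac{|y_1|}{4h}\le\frac{\|x\|_B}{2h}.
\]
For this $\tau$, the first of the two norms of $x$ is at most $\|x\|_B$.
\end{proof}

\section{Adding one point to a cluster}\label{sect:step}

In this section we prove Proposition \ref{step}. Let $B$ be a unit box satisfying \textbf{(H1)} and \textbf{(H2)}, and let $F$ be a set of $j$ points of $Y$ in $2^{-5\ell}B$.

\medskip

\textbf{Step 1: the new point.} Let $i_0$ be the least integer in $(\ell,2\ell]$ with $g_B(i_0)\ge a/4$. It exists by \textbf{(H2)}. By \eqref{conditions},
\[
\#(Y\cap2^{i_0}B)\ge\frac a4\,8^{\ell+1}\ge j+2.
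\]
We can therefore choose $u\in Y\setminus(F\cup\{0\})$ with $\|u\|_B\le2^{i_0}$.

\medskip

\textbf{Step 2: a block of outer scales.} Divide the integers in $(i_0+6\ell',2\ell]$ into blocks of $\ell'$ consecutive integers, leaving out fewer than $\ell'$ of them. We bound the contribution to the sum in \textbf{(H2)} of the indices that lie in no block. Those smaller than $i_0$ contribute at most $a\ell/4$, by the choice of $i_0$. There are at most $(6\ell'+1)+(\ell'-1)=7\ell'$ others, and they contribute at most $7\ell'D\le a\ell/4$.

The blocks thus contribute at least $a\ell/2$; in particular, there is at least one. As there are at most $\ell/\ell'$ blocks, one of them contributes at least $a\ell'/2$. Writing it as $(t+\ell',t+2\ell']$, we have found an integer $t$ such that
\begin{equation}\label{block}
\sum_{i=\ell'+1}^{2\ell'}g_B(i+t)\ge\frac{a\ell'}2,\qquad i_0+5\ell'\le t\le2\ell-2.
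\end{equation}

\medskip

\textbf{Step 3: the new box.} Apply Lemma \ref{pencil} to $B$ and $u$ with $h=8^t$, and put $C_m=2^tB_m$. Each $C_m$ is a unit box. By property (i), for every $i\ge0$,
\[
\sum_{m=1}^{8h}g_{C_m}(i)=8^{-i}\sum_{m=1}^{8h}\#(Y\cap2^{i+t}B_m)\ge8^{-i}\,\#(Y\cap2^{i+t}B)=h\,g_B(i+t).
\]
Sum this over $\ell'<i\le2\ell'$ and use \eqref{block}. One of the $8h$ boxes $C_m$, which we call $C$, then satisfies
\[
\sum_{i=\ell'+1}^{2\ell'}g_C(i)\ge\frac{a\ell'}{16}.
\]
This is \textbf{(H2)} with parameters $\ell'$ and $a/16$.

\medskip

\textbf{Step 4: the enlarged cluster.} By property (ii) and \eqref{block},
\[
\|u\|_C=2^{-t}\|u\|_B\le2^{i_0-t}\le2^{-5\ell'}.
\]
For $x\in F$, property (iii) and \eqref{block} give
\[
\|x\|_C\le2^{-t}\cdot8^{t+1}\cdot2^{-5\ell}=2^{2t+3-5\ell}\le2^{-\ell}\le2^{-5\ell'},
\]
since $\ell\ge28\ell'$ by \eqref{conditions}. Hence the $j+1$ points of $F\cup\{u\}$ lie in $2^{-5\ell'}C$. This is \textbf{(H1)} with parameters $j+1$ and $\ell'$, and the proposition is proved. \qed

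\section{A power saving for extremal boxes}\label{sect:extremal}

It remains to prove Proposition \ref{extremal}. An invertible affine map multiplies all values of $\Phi$ by the same factor, so it preserves extremality. We may thus assume that $|Q|=N$ and that the point $p$ of Lemma \ref{centre} is the origin. Put $\lambda=\log_8N$, so that $\Phi(Q)=\lambda^\beta$ and $\lambda\ge s_k$.

We prove by induction on $j=1,\dots,k$ that
\begin{equation}\label{induction}
\PP(j,\ell_j,a_j)\ \text{ holds for some integer }\ \ell_j\ge\frac{\lambda}{s_j},\qquad\text{where } a_j=2^{-4j-2}.
\end{equation}

For $j=1$, let $L=\lfloor\lambda\rfloor$ and $\ell_1=\lfloor L/2\rfloor+1$. Then $\ell_1\ge(L+1)/2\ge\lambda/s_1$, and the integers in $(\ell_1,2\ell_1]$ lie in $[2,L+2]$. The box of Lemma \ref{centre} therefore satisfies \textbf{(H2)} with $a_1=1/64$. It satisfies \textbf{(H1)} because $0\in Y$.

Assume now that \eqref{induction} holds for some $j\le k-1$. By \eqref{sj},
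\[
\ell_j\ge\frac{s_k}{s_{k-1}}\ge2^{4k+5}.
\]
In particular $8^{\ell_j}\ge k$ and $a_j8^{\ell_j}\ge j+2$.

We claim that $g_B(i)\le D:=2s_j^\beta$ for every unit box $B$ and every $i>\ell_j$. Let $M=\#(Y\cap2^iB)$. If $M\le8^i$, then $g_B(i)\le1\le D$. Otherwise $M\ge k$ and $\log_8M\ge\ell_j\ge\lambda/s_j$, and the extremality of $Q$ gives
\[
g_B(i)\left(\frac{\lambda}{s_j}\right)^\beta\le\Phi(2^iB)\le2\lambda^\beta.
\]
This proves the claim.

Set $\ell_{j+1}=\lceil\lambda/s_{j+1}\rceil$. Since $\lambda\ge s_k\ge s_{j+1}$, we have $\ell_{j+1}\le2\lambda/s_{j+1}$. Using \eqref{sj} once more,
\[
28D\ell_{j+1}\le\frac{112\,s_j^\beta\,\lambda}{s_{j+1}}=\frac{112}{2^{4j+9}}\cdot\frac{\lambda}{s_j}\le a_j\ell_j.
\]
All hypotheses of Proposition \ref{step} are satisfied, and it gives $\PP(j+1,\ell_{j+1},a_j/16)$. This is \eqref{induction} for $j+1$.

For $j=k$, condition \textbf{(H1)} provides $k$ points of $Y$ in a box of volume
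\[
8^{-5\ell_k}\le8^{-5\lambda/s_k}=N^{-5/s_k}=|Q|\,N^{-1-5/s_k},
\]
as required. \qed

\appendix

\section{Growth of the sequence $s_j$}\label{app}

We prove \eqref{sbounds}. Taking logarithms in \eqref{sj} and solving the resulting linear recursion gives
\[
\log_2s_k=(1+\beta)^{k-1}\Big(1+\sum_{j=1}^{k-1}\frac{4j+9}{(1+\beta)^{j}}\Big).
\]
If $\beta\ge1$, the expression in large brackets is at most $1+\sum_{j\ge1}(4j+9)2^{-j}=18$. If $\beta=1/k$, then $(1+\beta)^{k-1}\le3$ and the same expression is at most
\[
1+\sum_{j=1}^{k-1}(4j+9)=2k^2+7k-8\le4k^2.
\]
These are the two bounds claimed.

\end{document}
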